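\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Necessary and sufficient conditions for elliptic systems]
{Necessary and sufficient conditions for $L^\infty$-regularity and a priori estimates for elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For semilinear elliptic systems with any number of components and
arbitrary power growth, we give a necessary and sufficient condition
for the boundedness of $L^1$- and $L^1_\delta$-solutions, and for a
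priori estimates. For $H_0^1$-solutions we do the same when there are
two components or the dimension is at most four. The critical cases
are included. We also determine, in every smooth bounded domain,
exactly when the superlinear system $-\Delta u=u^rv^p$,
$-\Delta v=u^qv^s$ with $r,s<1$ has unbounded positive $L^1$- or
$L^1_\delta$-solutions. In particular, $-\Delta u=u^p$ has an unbounded
positive very weak solution with zero boundary values for every
$p\ge(n+1)/(n-1)$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the boundedness of $H_0^1$-solutions,
$L^1$-solutions and $L^1_\delta$-solutions of semilinear elliptic
systems. These notions are recalled in Section 2. The known optimality
results leave two questions open: what happens at the threshold, and
whether the threshold is correct for the pure power system itself.

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain and
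$\delta(x)=\operatorname{dist}(x,\partial\Omega)$. We study
\begin{equation}\label{sys}
 -\Delta u_i=f_i(x,u_1,\dots,u_m)\ \text{ in }\Omega,\qquad
 u_i=0\ \text{ on }\partial\Omega\qquad(1\le i\le m),
\end{equation}
with Carath\'eodory functions $f_i$. The model is
\begin{equation}\label{model}
 -\Delta u=u^rv^p,\quad-\Delta v=u^qv^s\ \text{ in }\Omega,\qquad
 u=v=0\ \text{ on }\partial\Omega,
\end{equation}
with $r,s\ge0$, $p,q>0$ and $D:=pq-(1-r)(1-s)>0$. Its scaling exponents
$\alpha=(p+1-s)/D$ and $\beta=(q+1-r)/D$ satisfy
\begin{equation}\label{ab}
 r\alpha+p\beta=\alpha+1,\qquad q\alpha+s\beta=\beta+1.
\end{equation}
Each type of solution has a critical exponent $p_c$, and we put
$\kappa=1/(p_c-1)$. The table also lists our standing assumptions on
$n$ and on the function $h$ that appears below.
\[
\begin{array}{c|c|c|c|l}
 \text{type}&n&p_c&\kappa&\quad h\\ \hline
 H_0^1&n\ge3&p_S=(n+2)/(n-2)&(n-2)/4&L^\theta,\ \theta>n/2\\
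 L^1&n\ge3&p_{sg}=n/(n-2)&(n-2)/2&L^\theta,\ \theta>n/2\\
 L^1_\delta&n\ge2&p_{BT}=(n+1)/(n-1)&(n-1)/2&L^\theta_\delta,\ \theta>(n+1)/2
\end{array}
\]

Our starting point is the work of Li \cite{L1}, which builds on
Quittner \& Souplet \cite{QS} and Souplet \cite{S}. Li considered two
components with
\begin{equation}\label{Li}
 |f_1|\le C_1(|u|^r|v|^p+|u|^\gamma)+h,\qquad
 |f_2|\le C_1(|u|^q|v|^s+|v|^\sigma)+h,
\end{equation}
where $\gamma,\sigma\ge0$. For $D,\alpha,\beta>0$ he proved that all
solutions are bounded if $p_*<p_c$, where
\[
 p_*:=\max\Big\{r,\ s,\ \gamma,\ \sigma,\ \min\{p+r,q+s\},\
 1+\frac1{\max\{\alpha,\beta\}}\Big\}.
\]
When $\max\{\alpha,\beta\}<\kappa$, he found unbounded solutions of
modified versions of \eqref{model}, either with shifted powers in a
ball or with coefficients vanishing outside a cone. Further sufficient
conditions for two components are due to Kos\'\i rov\'a \cite{K}.
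Systems with more components are treated in \cite{L2}, with one
coupling product in each equation, under an $M$-matrix hypothesis and
again away from the threshold.

We allow any finite sums of products:
\begin{equation}\label{growth}
 |f_i(x,u)|\le C_1\sum_{a\in A_i}\langle u\rangle^a+h(x),\qquad
 \langle u\rangle^a:=\prod_{j=1}^m(1+|u_j|)^{a_j},
\end{equation}
where $A_1,\dots,A_m$ are arbitrary nonempty finite subsets of
$[0,\infty)^m$.

\subsection{Exact conditions for $L^\infty$-regularity}

Put $F_i(\xi)=\max_{a\in A_i}a\cdot\xi$. A nonzero vector
$\xi\in[0,\infty)^m$ is called a \emph{profile} if
\[
 F_i(\xi)\ge\xi_i+1\quad\text{whenever }\xi_i>0.
\]
It is \emph{resonant} if $\xi_i=0$ and $F_i(\xi)=1$ for some $i$. Define
\[
 \alpha_*=\inf\{\max_i\xi_i:\ \xi\text{ is a profile}\}\in(0,\infty].
\]
The profiles form a closed set, so the infimum is attained when it is
finite. We call $A=(A_1,\dots,A_m)$ \emph{regular} for a given type of
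solution if, for every $f$ satisfying \eqref{growth}, all solutions of
\eqref{sys} of that type are bounded.

\begin{thm}\label{thm:H}{\rm($H_0^1$-solutions)} Let $\kappa=(n-2)/4$.
\begin{enumerate}
\item[(i)] $A$ is regular if $\alpha_*>\kappa$, and is not regular if
$\alpha_*<\kappa$.
\item[(ii)] Let $\alpha_*=\kappa$. If $n\le4$, or if no profile in
$[0,\kappa]^m$ is resonant, then $A$ is regular.
\item[(iii)] Let $\alpha_*=\kappa$ and $m=2$. Then $A$ fails to be
regular if and only if, possibly after exchanging the components,
there are $p,s$ with
\begin{equation}\label{exc}
 (p_S,p)\in A_1,\quad(p_S-1,s)\in A_2,\quad p>0,\quad(n-4)p>2(1-s).
\end{equation}
This exception occurs in every dimension $n\ge5$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:L}{\rm($L^1$-solutions and $L^1_\delta$-solutions)}
$A$ is regular for $L^1$-solutions if and only if $\alpha_*>(n-2)/2$.
It is regular for $L^1_\delta$-solutions if and only if
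$\alpha_*>(n-1)/2$.
\end{thm}

The next statement completes Theorems 1.1--1.3 of \cite{L1}.

\begin{cor}\label{cor}
Let $D,\alpha,\beta>0$. All $H_0^1$-solutions of all systems satisfying
\eqref{Li} are bounded if and only if $p_*\le p_S$. For $L^1$-solutions
the necessary and sufficient condition is $p_*<p_{sg}$, and for
$L^1_\delta$-solutions it is $p_*<p_{BT}$.
\end{cor}

The counterexamples behind these results use variable coefficients.
Our second main result removes the coefficients.

\begin{thm}\label{thm:model}{\rm(The pure power system)}
Let $D>0$ and $0<\alpha\le\beta$, and assume that $r<1$ or
$\alpha=\beta$. Let $\Omega$ be any smooth bounded domain.
\begin{enumerate}
\item[(i)] System \eqref{model} has an unbounded positive
$L^1_\delta$-solution if and only if $\beta\le(n-1)/2$. In that case
it has one that is smooth in $\Omega$.
\item[(ii)] System \eqref{model} has an unbounded positive
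$L^1$-solution if and only if $\beta\le(n-2)/2$.
\end{enumerate}
Both components of the solutions constructed are unbounded, and $u=v$
if $\alpha=\beta$.
\end{thm}

Up to exchanging $u$ and $v$, the hypotheses hold whenever $r,s<1$ and
$D>0$. They thus cover the Lane--Emden system $r=s=0$ for all $pq>1$.
The restriction on $r$ cannot simply be dropped, see Remark \ref{rem:r}.

To place these theorems, we recall the scalar case. Boundedness of
$H_0^1$-solutions at $p=p_S$ is due to Br\'ezis \& Kato \cite{BK}; see
\cite{MW} for sufficient conditions for quasilinear systems. Theorem
\ref{thm:H} shows that the Br\'ezis--Kato theorem extends to all
critical systems precisely when $n\le4$. For $-\Delta u=u^p$, solutions
with interior singularities were constructed in \cite{A,P,MP,CL} for
certain ranges of $p\ge p_{sg}$. Boundary singularities were
constructed by del Pino, Musso \& Pacard \cite{DMP} for $p$ equal to or
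slightly above $(k+1)/(k-1)$, $2\le k\le n$. Ao, Katayama \& Wei
\cite{AKW} recently enlarged these ranges, and Song \& Zou \cite{SZ}
obtained the whole interval $p_{BT}\le p<p_S$. These works prescribe
the singular set, which we do not. On the other hand, Theorem
\ref{thm:model} applies to systems, and in the scalar case it gives
every $p\ge p_{BT}$ in (i) and every $p\ge p_{sg}$ in (ii).

\begin{rem}
Theorem \ref{thm:H} leaves one case undecided: $m\ge3$, $n\ge5$ and
$\alpha_*=\kappa$, with a resonant profile in $[0,\kappa]^m$. We also
have no analogue of Theorem \ref{thm:model} for $H_0^1$-solutions.
\end{rem}

\subsection{Exact conditions for a priori estimates}

According to the type of solution, let $\|u\|_*$ denote
$\sum\|u_i\|_{H_0^1}$, $\sum\|\Delta u_i\|_{L^1}$ or
$\sum\|\Delta u_i\|_{L^1_\delta}$.

\begin{thm}\label{thm:apriori}
Assume \eqref{growth}.
\begin{enumerate}
\item[(a)] If $\alpha_*>\kappa$, every solution with $\|u\|_*\le M$
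satisfies $\|u\|_\infty\le C(M,\Omega,A,C_1,h)$. For nonnegative
$L^1_\delta$-solutions with $\sum f_i\ge-C_2\sum u_i-h_1$, where
$C_2>0$ and $h_1\in L^1_\delta$, it is enough to assume
$\sum\|u_i\|_{L^1_\delta}\le M$. Then $C$ also depends on $C_2,h_1$.
\item[(b)] If $\alpha_*\le\kappa$, no such constant exists, even for
bounded positive solutions of systems with $f_i\ge0$ and $h=0$.
\end{enumerate}
\end{thm}

Section 2 contains the bootstrap arguments. Theorems \ref{thm:H} and
\ref{thm:L} and Corollary \ref{cor} are proved in Section 3, Theorem
\ref{thm:model} in Section 4, and Theorem \ref{thm:apriori} in
Section 5.

\section{The Bootstrap Procedure}

We write $G$ for both the Green function and the Green operator of
$-\Delta$ in $\Omega$. Recall from \cite{Z,CZ} that
\begin{equation}\label{green}
 G(x,z)\asymp\begin{cases}
 |x-z|^{2-n}\min\{1,\delta(x)\delta(z)|x-z|^{-2}\},&n\ge3,\\
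 \log\big(1+\delta(x)\delta(z)|x-z|^{-2}\big),&n=2,
 \end{cases}
\end{equation}
and that the Poisson kernel is comparable to $\delta(x)|x-y|^{-n}$.
Let $L^k_\delta=L^k(\Omega;\delta\,dx)$. For $\phi\in L^1_\delta$, the
function $G\phi\in L^1$ is the unique very weak solution of
$-\Delta w=\phi$ with zero boundary values \cite{BCMR}.

\begin{defn}
We call $u$ an \emph{$L^1$-solution} (an \emph{$L^1_\delta$-solution})
of \eqref{sys} if each $f_i(\cdot,u)$ lies in $L^1$ (in $L^1_\delta$)
and $u_i=Gf_i(\cdot,u)$. We call $u$ an \emph{$H_0^1$-solution} if
$u_i\in H_0^1$, $f_i(\cdot,u)\in L^1_{\rm loc}$, and the equations hold
in the sense of distributions.
\end{defn}

For an $H_0^1$-solution we also have $u_i=Gf_i(\cdot,u)$ as soon as
$f_i(\cdot,u)\in L^1$. Put $(N,\vartheta)=(n+1,\delta)$ for
$L^1_\delta$-solutions and $(N,\vartheta)=(n,1)$ for the other two
types. For $0\le\zeta\le N/2$, let $|\cdot|_\zeta$ be the norm of
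$L^{N/(2\zeta)}(\Omega;\vartheta\,dx)$. The linear estimates then read
as follows.

\begin{prop}\label{prop:lin}{\rm(see \cite{FSW,QS,QS2})}
If $\zeta,\zeta'\in[0,N/2]$ and $\zeta'>\zeta-1$, then
$|G\phi|_{\zeta'}\le C|\phi|_\zeta$.
\end{prop}

By this proposition or by the Sobolev inequality, every solution
satisfies
\begin{equation}\label{start}
 |u_i|_\zeta\le M(\zeta)\quad\text{for all }i\text{ and all }
 \zeta\in(\kappa,N/2],
\end{equation}
with $M(\zeta)=C(\zeta)\|u\|_*$.

\begin{thm}\label{thm:sub}
Assume \eqref{growth} and $\alpha_*>\kappa$. Then every solution
satisfying \eqref{start} has
$\|u\|_\infty\le C(M(\cdot),\Omega,A,C_1,h)$.
\end{thm}

\begin{proof}
Say that $\xi\in[0,\kappa]^m$ is \emph{reached} if $|u_i|_\zeta$ is
bounded in terms of the data and $\zeta$, for all $i$ and all
$\zeta\in(\xi_i,N/2]$. Define
\[
 \Phi_i(\xi)=\min\{\kappa,(F_i(\xi)-1)_+\}.
\]
Suppose that $\xi$ is reached and $F_i(\xi)<\kappa+1$. Take $\xi'$
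slightly larger than $\xi$ in every entry. Since $\kappa+1\le N/2$,
H\"older's inequality bounds $|f_i|_\zeta$ for
$\zeta=\max\{F_i(\xi'),N/(2\theta)\}$. As $N/(2\theta)<1$, Proposition
\ref{prop:lin} bounds $|u_i|_{\zeta'}$ for $\zeta'>(F_i(\xi')-1)_+$,
and bounds $\|u_i\|_\infty$ if $F_i(\xi')<1$. Using \eqref{start} for
the other indices, we see that $\Phi(\xi)$ is reached.

The map $\Phi$ is continuous and order preserving. Hence its iterates,
starting from $(\kappa,\dots,\kappa)$, decrease to a fixed point. A
nonzero fixed point would be a profile in $[0,\kappa]^m$, so the limit
is $0$. After finitely many steps we thus reach a vector $\xi$ with
$F_i(\xi)<1$ for all $i$, which gives the bound.
\end{proof}

When $\alpha_*=\kappa$ this iteration stalls. For the rest of the
section, let $u$ be an \emph{unbounded} $H_0^1$-solution and
$\kappa=(n-2)/4$. The variables $t,\tau$ run over the nonnegative
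integers, and $\phi^*$ is the decreasing rearrangement of $|\phi|$. Set
\[
 w_i(t)=1+u_i^*(|\Omega|e^{-nt/2})\ \text{ if $u_i$ is unbounded},
 \qquad w_i\equiv1\ \text{ otherwise},
\]
and $w^a=\prod_jw_j^{a_j}$. We use the embedding
$H_0^1\subset L^{2n/(n-2),2}$ and O'Neil's inequality \cite{O}
\[
 (G\phi)^*(y)\le C\Big(y^{2/n-1}\int_0^y\phi^*(z)\,dz
 +\int_y^{|\Omega|}z^{2/n-1}\phi^*(z)\,dz\Big).
\]
Since $(\langle u\rangle^a)^*(my)\le\prod_j(1+u_j^*(y))^{a_j}$, they give
\begin{gather}
 \sum_te^{-2\kappa t}w_i(t)^2<\infty,\label{l2}\\
 w_i(t)\le C+C\sum_\tau e^{-2\kappa(\tau-t)_+-\tau}
 \max_{a\in A_i}w(\tau)^a.\label{disc}
\end{gather}
Here, if the last series converges then $f_i\in L^1$, so that
$u_i=Gf_i$. If it diverges there is nothing to prove.

Let $\xi_i=\limsup_{t\to\infty}t^{-1}\log w_i(t)\in[0,\kappa]$. If
$F_i(\xi)<\xi_i+1$, then \eqref{disc} gives $\xi_i\le(F_i(\xi)-1)_+$.
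This forces $\xi_i=0$ and $F_i(\xi)<1$, and then \eqref{disc} shows
that $w_i$ is bounded. Therefore
\begin{equation}\label{unb}
 F_i(\xi)\ge\xi_i+1\quad\text{whenever $u_i$ is unbounded}.
\end{equation}
In particular $\xi$ is a profile. Let $J$ be the set of indices for
which $u_i$ is unbounded and equality holds in \eqref{unb}. Split it
into $J_+=\{i\in J:\xi_i>0\}$ and $J_0=J\setminus J_+$. For $i\in J$ put
\[
 A_i^0=\{a\in A_i:a\cdot\xi=\xi_i+1\},\qquad
 F_i^0(z)=\max_{a\in A_i^0}a\cdot z,
\]
with the convention $0\cdot(-\infty)=0$.

The next proof uses a slowly varying majorant, like the frequency
envelopes of Tao \cite{T}, and a selection argument related to the
doubling lemma of \cite{PQS}.

\begin{lem}\label{lem:dir}
There is $\zeta\in\mathbb R^m$ such that $\zeta_j\le0$ if
$\xi_j=\kappa$, $\zeta_j\ge0$ if $\xi_j=0$, $\zeta_j=0$ if $u_j$ is
bounded, and
\begin{equation}\label{strict}
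 \zeta_i<F_i^0(\zeta)
\end{equation}
for all $i\in J_+$. If $n\le4$, we can require \eqref{strict} for all
$i\in J$.
\end{lem}

\begin{proof}
\textbf{Step 1. Normalization.} Choose $c>0$ such that $3c\le\xi_j$
whenever $\xi_j>0$, and $a\cdot\xi\le\xi_i+1-2c$ for $i\in J$ and
$a\in A_i\setminus A_i^0$. Let
$\eta=c/(1+\kappa+\max_a\sum_ja_j)$, where $a$ runs over $\bigcup A_i$.
Define
\[
 \omega(t)=\max_\tau e^{-\eta|t-\tau|}
 \Big(e^{-\tau}\max_jw_j(\tau)^{1/\kappa}+(1+\tau)^{-1/\kappa}\Big).
\]
Then $\omega(\tau)\le e^{\eta|t-\tau|}\omega(t)$ and
$\log\omega(t)=o(t)$. By \eqref{l2}, $\sum\omega^{2\kappa}<\infty$. Set
\[
 Z_j(t)=\log w_j(t)-\xi_j\big(t+\log\omega(t)\big).
\]
We have $\limsup Z_j(t)/t=0$, and $Z_j\le0$ if $\xi_j=\kappa$. For
$a\in A_i^0$,
$e^{-\tau}w^a=\omega\,(\omega e^\tau)^{\xi_i}e^{a\cdot Z}$. For the
other $a\in A_i$, $e^{-\tau}w^a\le Ce^{(\xi_i-c)\tau}$. So
\eqref{disc} yields
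\begin{align}
 e^{Z_i(t)}&\le Ce^{-ct/2}+C\omega(t)\sum_\tau
 e^{-2c|t-\tau|+F_i^0(Z(\tau))},&&i\in J_+,\label{Jp}\\
 e^{Z_i(t)}&\le C+C\sum_\tau\omega(\tau)
 e^{-2\kappa(\tau-t)_++F_i^0(Z(\tau))},&&i\in J_0.\label{J0}
\end{align}

\textbf{Step 2. Localization.} We claim that there is $\lambda_*>0$
such that, for every large integer $T$, there are an integer
$T'\in[2T,5T/2]$ and $z=z^T\in[-\infty,\infty)^m$ with the following
properties.
\begin{enumerate}
\item[(a)] $z_j\le0$ if $\xi_j=\kappa$; $z_j=\log w_j(T')$ if
$\xi_j=0$; $z_j$ is finite if $Z_j(T)>-\lambda_*T$.
\item[(b)] $z_i\le F_i^0(z)-1$ for $i\in J_+$.
\item[(c)] $F_i^0(Z(\tau))\le\max\{F_i^0(z),0\}+c(\tau-T')_+$ for
$i\in J$ and $\tau\ge T$.
\end{enumerate}
Let $\lambda=\eta/(8m)$. For integers $L\ge0$ put $I_L=[T-L,2T+L]$ and
\[
 y_j(L)=\max\Big\{-\lambda T,\ \max_{t\in I_L}Z_j(t)\Big\}.
\]
Since $y_j(L)\le o(T+L)$, some $L$ maximizes $\sum_jy_j(L)-\eta L$.
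Comparison with $L=0$ gives $L\le T/2$ for large $T$. Write $y=y(L)$ and
$T'=2T+L$. Each $y_j(\cdot)$ is nondecreasing, so maximality implies
$y_j(L+L')\le y_j+\eta L'$ for all $j$ and $L'\ge0$. Hence
\begin{equation}\label{slow}
 F_i^0(Z(\tau))\le F_i^0(y)+c\operatorname{dist}(\tau,I_L)
 \quad\text{for all }\tau.
\end{equation}
Insert this in \eqref{Jp} and maximize over $t\in I_L$. As
$\lambda<c/4$ and $\omega\to0$, we get for large $T$
\begin{equation}\label{floor}
 y_i\le F_i^0(y)-1\quad\text{if }i\in J_+\text{ and }y_i>-\lambda T.
\end{equation}

Let $b\in(0,1]$ be a lower bound for the nonzero entries of the vectors
in $\bigcup A_i$, and let $\lambda_k=(b/2)^k\lambda$. One of the
intervals $(-\lambda_kT,-\lambda_{k+1}T]$, $0\le k\le m$, contains no
$y_j$. For this $k$, set $z_j=y_j$ if $y_j>-\lambda_{k+1}T$, and
$z_j=-\infty$ otherwise. If $a_j>0$ for some $j$ with $z_j=-\infty$,
then $a\cdot y\le-b\lambda_kT+o(T)<-\lambda_{k+1}T$. Thus
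\[
 F_i^0(y)\le\max\{F_i^0(z),-\lambda_{k+1}T\}.
\]
Now (b) follows from \eqref{floor} and (c) from \eqref{slow}. Property
(a) holds with $\lambda_*=\lambda_{m+1}$.

\textbf{Step 3. Conclusion.} Fix a large $T_1$. For $T\ge2T_1$, let
$\zeta$ be the entrywise maximum of $z^T$ and of all $z^S$ with
$T_1\le S\le T/2$. Since $\limsup Z_j(t)/t=0$, (a) shows that $\zeta$
is finite when $T$ is large. It has the required signs, and
$\zeta_j=\log w_j(T')$ if $\xi_j=0$. Property (b) passes to maxima, so
\eqref{strict} holds on $J_+$.

Let $n\le4$. Then $2\kappa\le1$, so $\sum\omega<\infty$. Every
$\tau\in[T_1,T)$ lies in $[S,2S]$ for one of the above $S$. Hence (c)
and \eqref{J0} at $t=T'$ give, for $i\in J_0$,
\[
 e^{\zeta_i}\le C(T_1)+C\big(1+e^{F_i^0(\zeta)}\big)
 \sum_{\tau\ge T_1}\omega(\tau),
\]
where the second constant is independent of $T_1$. Choose $T_1$ with
$C\sum_{\tau\ge T_1}\omega\le1/2$. Since
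$e^{\zeta_i}=w_i(T')\to\infty$, \eqref{strict} follows for large $T$.
\end{proof}

\begin{lem}\label{lem:two}
If $m=2$, $n\ge5$, $\alpha_*=\kappa$ and $2\in J_0$, then \eqref{exc}
holds.
\end{lem}

\begin{proof}
Since $\alpha_*=\kappa$, we have $\xi=(\kappa,0)$ and $1\in J_+$. Put
$q=1/\kappa=p_S-1$, so that $q<2$. The vectors in $A_1^0$ have first
entry $p_S$, and those in $A_2^0$ have first entry $q$. Let $p$ and $s$
be the respective largest second entries. If $p=0$, Lemma
\ref{lem:dir} would give $\zeta_1\le0$ and $\zeta_1<p_S\zeta_1$, which
is impossible. So $p>0$.

Suppose that \eqref{exc} fails. Then
\begin{equation}\label{fail}
 0<p(2-q)/q=(n-4)p/2\le1-s.
\end{equation}
Let $W=e^{-\kappa t}w_1$ and $V=w_2$. With $c$ as above, \eqref{disc}
gives
\begin{align}
 W(t)&\le Ce^{-ct}+C\sum_\tau e^{-3c|t-\tau|}W(\tau)^{1+q}V(\tau)^p,
 \label{W}\\
 V(t)&\le C+C\sum_\tau e^{-2\kappa(\tau-t)_+}W(\tau)^qV(\tau)^s.\label{V}
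\end{align}
Fix $0<\eta\le\min\{c/p,qc/6,\kappa\}$. Since $V$ is nondecreasing and
$e^{-\eta t}V(t)\to0$, there are arbitrarily large $T$ such that
$V(\tau)\le Ye^{\eta(\tau-T)_+}$ for all $\tau$, where $Y=V(T)$. The
constants below do not depend on $T$.

Let $\mathcal T$ be the set of $\tau$ such that
$W(t)\le e^{c|t-\tau|/3}W(\tau)$ for all $t$. For each $t$, a maximizer
of $\tau\mapsto e^{-c|t-\tau|/3}W(\tau)$ belongs to $\mathcal T$. Hence
$W(t)^q\le\sum_{\tau\in\mathcal T}e^{-qc|t-\tau|/3}W(\tau)^q$, and
\eqref{V} gives
\begin{equation}\label{Y}
 Y\le C+CY^s\sum_{\tau\in\mathcal T}e^{-\eta(\tau-T)_+}W(\tau)^q.
\end{equation}
For $\tau\in\mathcal T$, \eqref{W} yields
$W(\tau)\le Ce^{-c\tau}+CW(\tau)^{1+q}(Ye^{\eta(\tau-T)_+})^p$. So
either $W(\tau)\le Ce^{-c\tau}$ or, by \eqref{fail},
\[
 W(\tau)^q\le CY^{1-s}e^{\eta(\tau-T)_+}W(\tau)^2.
\]
Therefore \eqref{Y} implies, for every $T_1$,
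\[
 Y\le C(T_1)Y^s+CY\sum_{\tau\ge T_1}W(\tau)^2.
\]
By \eqref{l2}, the last term is at most $Y/2$ when $T_1$ is large. As
$s<1$, $Y$ is bounded independently of $T$. This contradicts
$2\in J_0$.
\end{proof}

\section{$L^\infty$-regularity}

The counterexamples in this section use the device of Souplet
\cite{S}. Suppose that $\phi_i\ge0$ and $u_i=G\phi_i$ satisfy
\begin{equation}\label{device}
 \phi_i\le C\langle u\rangle^{a^i}\quad\text{for some }a^i\in A_i.
\end{equation}
Then $u$ solves \eqref{sys} with $f_i=c_i(x)\langle u\rangle^{a^i}$,
where $0\le c_i\le C$. Given a profile $\xi$, we choose $a^i$ with
$a^i\cdot\xi=F_i(\xi)$. Unless stated otherwise, we take
$\phi_i\equiv1$ when $\xi_i=0$.

For $H_0^1$- and $L^1$-solutions, let $0\in\Omega$ and let $\Gamma$ be
a small ball centered at $0$. For $L^1_\delta$-solutions, let
$0\in\partial\Omega$ and let $\Gamma\subset\Omega$ be a small truncated
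cone with vertex $0$ on which $\delta(x)\ge|x|/2$. We may assume that
$\ell(x):=\log(1/|x|)\ge1$ on $\Gamma$. By \eqref{green}, for
$\phi\ge0$,
\begin{equation}\label{lower}
 G\phi(x)\ge c|x|^{2-N}\int_{\Gamma\cap\{|z|<|x|\}}\phi\,\vartheta\,dz,
 \qquad x\in\Gamma.
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:H}.}
(i) The first assertion follows from Theorem \ref{thm:sub}. If
$\alpha_*<\kappa$, take a profile with all $\xi_i<\kappa$, and let
$\phi_i=|x|^{-2\xi_i-2}\one_\Gamma$ when $\xi_i>0$. Then
$\phi_i\in L^{2n/(n+2)}$, so $u_i\in H_0^1$. By \eqref{lower},
$u_i\ge c|x|^{-2\xi_i}$ on $\Gamma$ when $\xi_i>0$, and \eqref{device}
follows.

(ii) Suppose that $u$ is an unbounded solution, and take $\xi,\zeta$
from Section 2. Either $n\le4$ or $J_0=\emptyset$, so \eqref{strict}
holds on all of $J$. For small $\ep>0$, the vector $\xi'=\xi+\ep\zeta$
is nonzero and lies in $[0,\kappa]^m$. If $u_i$ is bounded, then
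$\xi_i'=0$. Otherwise $F_i(\xi')>\xi_i'+1$: this follows from
\eqref{strict} if $i\in J$, and by continuity if $i\notin J$. Hence
$t\xi'$ is a profile for $t<1$ close to $1$. This contradicts
$\alpha_*=\kappa$.

(iii) If there is an unbounded solution, the argument in (ii) shows
that $n\ge5$ and $J_0\ne\emptyset$. Lemma \ref{lem:two} then gives
\eqref{exc}.

Conversely, assume \eqref{exc}. We have $s\le1$, since otherwise
$t(\kappa,\kappa)$ would be a profile for some $t<1$. Put
$y=1/(p+1-s)$ and $\ep=\kappa py$. The last inequality in \eqref{exc}
says exactly that $\ep>1/2$. Let
\[
 \phi_1=|x|^{-(n+2)/2}\ell^{-\ep}\one_\Gamma,\qquad
 \phi_2=|x|^{-2}\ell^{y-1}\one_\Gamma.
\]
Then $|x|\phi_i\in L^2$, so $u_i\in H_0^1$ by Hardy's inequality. On
$\Gamma$ we have $u_1\ge c|x|^{-2\kappa}\ell^{-\ep}$ by \eqref{lower}.
We also have $u_2\ge c\ell^y$ there, because $G(x,z)\ge c|z|^{2-n}$ for
$z\in\Gamma$ with $|z|\ge|x|$. Consequently
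$u_1^{p_S}u_2^p\ge c\phi_1$ and $u_1^{p_S-1}u_2^s\ge c\phi_2$, which
gives \eqref{device}.

Finally, $A_1=\{(p_S,1)\}$ and $A_2=\{(p_S-1,1)\}$ have
$\alpha_*=\kappa$ and satisfy \eqref{exc} for every $n\ge5$.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:L}.}
Sufficiency follows from Theorem \ref{thm:sub}. Let
$\alpha_*\le\kappa$, and note that now $N=2\kappa+2$. Choose a profile
$\xi\in[0,\kappa]^m$ with $\sum\xi_i$ maximal. Put
$I=\{i:0<\xi_i<\kappa\}$ and $K=\{i:\xi_i=\kappa\}$.

The matrix $B=(a^i_j)_{i,j\in I}$ has spectral radius less than $1$.
Otherwise the Perron--Frobenius theorem would give a nonzero $y\ge0$,
supported in $I$, with $By\ge y$. Then $\xi+ty$ would be a profile in
$[0,\kappa]^m$ for small $t>0$, contrary to maximality. Using the
Neumann series of $B$, we find $e\in[0,\infty)^m$ such that
\[
 e_i=1\ \ (i\in K),\qquad e_i=a^i\cdot e\ \ (i\in I),\qquad
 e_i=0\ \ (\xi_i=0).
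\]
Take $\eta>0$ with $\eta\,a^i\cdot e\le1$ for all $i\in K$, and set
\[
 \phi_i=|x|^{-2\xi_i-2}\ell^{-\eta e_i}\one_\Gamma\ \ (i\in I),\qquad
 \phi_i=|x|^{-N}\ell^{-1-\eta}\one_\Gamma\ \ (i\in K).
\]
These functions lie in $L^1(\vartheta\,dx)$. By \eqref{lower},
$1+u_j\ge c|x|^{-2\xi_j}\ell^{-\eta e_j}$ on $\Gamma$ for every $j$.
Hence, for $i\in I\cup K$,
\[
 \langle u\rangle^{a^i}\ge c|x|^{-2\xi_i-2}\ell^{-\eta a^i\cdot e}
 \ge c\phi_i\quad\text{on }\Gamma.
\]
So \eqref{device} holds, and $u$ is unbounded.\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.}
Here $A_1=\{(r,p),(\gamma,0)\}$ and $A_2=\{(q,s),(0,\sigma)\}$. We may
assume $\alpha\le\beta$, that is, $p+r\le q+s$. For $t>0$, the vector
$(t,0)$ is a profile exactly when $(\max\{r,\gamma\}-1)t\ge1$, and
similarly for $(0,t)$. A positive profile either remains a profile when
one entry is replaced by $0$, or satisfies
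\[
 (r-1)\xi_1+p\xi_2\ge1,\qquad q\xi_1+(s-1)\xi_2\ge1.
\]
If $r\le1$, these inequalities imply $\xi_2\ge\beta$. This bound is
attained at $(\alpha,\beta)$, and \eqref{ab} gives $p+r-1\le1/\beta$.
If $r>1$, they imply $\max\xi_i\ge1/(p+r-1)$. This bound is attained on
the diagonal, and \eqref{ab} gives $p+r-1\ge1/\beta$. In both cases
$1+1/\alpha_*=p_*$. Condition \eqref{exc} cannot occur, since it would
force $\alpha=0$ or $\beta=0$.

It remains to check that the counterexamples satisfy \eqref{Li}, and
not only \eqref{growth}. When $\xi_i=0$ we take $f_i=h=1$. On $\Gamma$,
the factor $1+u_j$ is comparable to $u_j$, except possibly in the
$L^1_\delta$ case when $\xi_j=0$. In that case the maximal profile is,
say, $(\kappa,0)$. If $r\ge p_c$, then $q>r-1\ge1/\kappa$ because
$\beta>0$, and $(\kappa,t)$ would be a profile for small $t>0$. So
$r<p_c$ and $a^1=(\gamma,0)$, which does not involve $u_2$. The case
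$(0,\kappa)$ is symmetric.\qed

\section{Unbounded solutions of the pure power system}

Assume the hypotheses of Theorem \ref{thm:model}. By \eqref{ab} we have
$p+r\le1+1/\beta$ and $s<1+1/\beta$. So $p_*=1+1/\beta$ when
$\gamma=\sigma=0$, and Corollary \ref{cor} gives boundedness if
$\beta>\kappa$. From now on, $\beta\le\kappa$.

We start from a bounded solution with small data $\mu$ on a
hypersurface $\Sigma$. By concentrating the data, we let the nonlinear
term take over a part of their mass, while the solution does not
decrease in the limit. Repeating this removes the data altogether. The
stepwise removal of a defect by weakly small perturbations is an idea
from convex integration, see for instance \cite{DS}. Our tools, however,
are monotonicity and supersolutions. The letters
$a,f,g,h,\sigma,\theta$ take new meanings in this section.

In case (i), let $\Sigma=\partial\Omega$, let $P(x,y)$ be the Poisson
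kernel, and put $n_0=n$. In case (ii), let $\Sigma$ be a sphere
contained in $\Omega$, let $P(x,y)=G(x,y)$, and put $n_0=n-2$. In both
cases $P(x,y)\asymp\delta(x)|x-y|^{-n_0}$ for $y\in\Sigma$. Write
\[
 P\mu=\int_\Sigma P(\cdot,y)\mu(y)\,dS,\quad\psi=P1,\quad
 |\mu|=\int_\Sigma\mu\,dS,\quad\|f\|=\int_\Omega|f|\vartheta\,dx.
\]
Then $c\delta\le\psi\le C$. We identify $\mu$ with $\mu\,dS$, and
$\rightharpoonup$ denotes weak convergence of measures on
$\overline\Omega$. We say that sets $E_j\subset\Omega$ \emph{shrink to
$\Sigma$} if $\sup_{E_j}\operatorname{dist}(\cdot,\Sigma)\to0$. For such
sets, $G\one_{E_j}\le o(1)\psi$ by the $W^{2,k}$ estimate with $k>n$.
Moreover, $G(x,z)/\vartheta(z)\to P(x,y)$ as $z\to y\in\Sigma$,
uniformly for $x$ away from $\Sigma$. Thus, for $g_j\ge0$ vanishing off
$E_j$ and $\nu_j\ge0$ on $\Sigma$,
\begin{equation}\label{conv}
 g_j\vartheta\,dx+\nu_j\rightharpoonup\nu\ \Longrightarrow\
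 Gg_j+P\nu_j\to P\nu\ \text{ uniformly away from }\Sigma.
\end{equation}

We first eliminate $u$. Let $\mathcal C$ be the set of bounded
measurable $v$ with $\inf v/\delta>0$. If $\alpha=\beta$, put $U(v)=v$
and $\chi=1/\beta$. If $\alpha<\beta$, so that $r<1$, put
$\chi=D/(1-r)$ and let $U(v)$ be the bounded positive solution of
\[
 u=G(u^rv^p).
\]
It exists by monotone iteration between a small multiple of
$G(\delta^rv^p)$ and a large multiple of $G1$. It lies below every
positive supersolution $\bar u\ge G(\bar u^rv^p)$, because
$t=\sup U(v)/\bar u$ is finite and satisfies $t\le t^r$. In particular
it is unique. Set
\[
 \cN(v)=U(v)^qv^s,\qquad\cM(v)=U(v)^rv^p.
\]
Statements about $\cM$ are made only for $\alpha<\beta$; they are not
needed when $\alpha=\beta$. The maps $U,\cM,\cN$ are monotone and
homogeneous, and $\cN$ has degree $1+\chi$. When $\alpha<\beta$,
H\"older's inequality shows that $U(v_0)^{1-\theta}U(v_1)^\theta$ is a
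supersolution for $v=v_0^{1-\theta}v_1^\theta$. So in both cases
\begin{equation}\label{logconv}
 \cN(v_0^{1-\theta}v_1^\theta)\le\cN(v_0)^{1-\theta}\cN(v_1)^\theta
 \le\cN(v_0)+\theta\cN(v_1),\qquad0<\theta<1.
\end{equation}

In the next lemma it is essential that $C_0$ is independent of $\mu$,
$c$ and $B$.

\begin{lem}\label{lem:layer}
There is $C_0\ge1$, depending only on $\Omega,\Sigma,p,q,r,s$, with the
following property. Let $\mu\in L^\infty(\Sigma)$, $\inf\mu>0$ and
$0<c\le1$. Then there are bounded $\nu_j\ge0$ on $\Sigma$, sets $E_j$
shrinking to $\Sigma$, and bounded $g_j\ge0$ vanishing off $E_j$, such
that, with $h_j=P\nu_j$:
\begin{enumerate}
\item[(a)] $\nu_j\rightharpoonup\mu$ and $Gg_j\le C_0ch_j$. The norms
$\|g_j\|$ are bounded, and every weak limit point of
$g_j\vartheta\,dx$ is at most $C_0c\mu$.
\item[(b)] $\liminf\|\one_{E_j}\cN(h_j)\|\ge c|\mu|/C_0$, and
$\|\min\{h_j,U(h_j)\}\|_\infty\to\infty$.
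\item[(c)] For each $B>0$ there is $C_B$ such that
$\cN(h_j+B\psi)\le C_0g_j+C_B$ for large $j$.
\item[(d)] For each $B>0$, $\cM(h_j+B\psi)$ is bounded off $E_j$
uniformly in $j$, and $\|\one_{E_j}\cM(h_j+B\psi)\|\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
We drop the index $j$, which is always large. Constants $C$ have the
same dependence as $C_0$. Constants $C_B$ may also depend on $B,\mu,c$.

\textbf{Step 1. The data.} Fix $\Lambda\ge1$ large in terms of
$\sup\mu$. There are $d=d_j\to0$ and $4d$-separated finite sets
$Y\subset\Sigma$ such that the measures with mass $M=\Lambda d^{n-1}$
at each point of $Y$ converge weakly to $\mu$. To see this, triangulate
$\Sigma$ into cells $Q$ of diameter at most $1/j$. For $d$ small enough,
each cell contains at least $|Q|d^{1-n}/C$ points at distance at least
$4d$ from each other and from the other cells. Keep
$\lfloor M^{-1}\int_Q\mu\rfloor$ of them.

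Define $R\le d$ by $R^{2\kappa}=d^{n-1}$. Define $\rho>0$ and
$a=M\rho^{2\beta-2\kappa}$ by
\begin{equation}\label{rho}
 a^\chi=c\ \text{ if }\beta<\kappa,\qquad
 a^\chi\log(R/\rho)=c\ \text{ if }\beta=\kappa.
\end{equation}
In the first case $\rho\to0$ and
$(\rho/R)^{2\kappa}=\Lambda\rho^{2\beta}/a$. In the second,
$a=M\to0$. So in both cases $a\le1$ and $\rho/R\to0$.

For $y\in Y$, let $\nu_y$ be the mass $M$ spread uniformly on
$\Sigma\cap B(y,\rho)$. Then $\nu=\sum_y\nu_y\rightharpoonup\mu$. Put
\begin{gather*}
 \varrho_y=|x-y|+\rho,\qquad\Pi_y=\delta\varrho_y^{-n_0},\qquad
 \varrho=\min\{R,\min_y\varrho_y\},\\
 E=\{x\in\Omega:\varrho<R\},\qquad H=M\varrho^{-2\kappa}.
\end{gather*}
We have $\Pi_y\le C\varrho_y^{-2\kappa}$ and $H\ge\Lambda$, with
$H=\Lambda$ off $E$. Also
\begin{equation}\label{Hb}
 H^{1/\beta}=a^{1/\beta}\varrho^{-2}(\varrho/\rho)^{2-2\kappa/\beta}
 \le a^{1/\beta}\varrho^{-2}.
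\end{equation}
Next,
\begin{equation}\label{sum}
 \sum_{y:\,\varrho_y(x)\ge R}R^{2\kappa}\Pi_y(x)\le C.
\end{equation}
Indeed, at most one $y$ has $|x-y|<2d$, and its term is bounded. Each
other term is at most $C\int_{\Sigma\cap B(y,d)}P(x,\cdot)\,dS$, and
these caps are disjoint.

The kernel bounds give $M\Pi_y/C\le P\nu_y\le CM\varrho_y^{-2\kappa}$,
and $P\nu_y\le CM\Pi_y$ where $\varrho_y\ge R$. By \eqref{sum},
\begin{equation}\label{hH}
 C^{-1}M\sum_y\Pi_y\le h\le CH.
\end{equation}

\textbf{Step 2. Potentials.} For $\omega\ge0$ on $[\rho,R]$, let
$[\omega]=\sup\omega+\int_\rho^R\omega(t)\,dt/t$. The function
$\phi=\varrho_y^{-2-2\kappa}\omega(\varrho_y)\one_{\{\varrho_y<R\}}$
satisfies
\begin{equation}\label{pot}
 \|\phi\|\le C[\omega],\qquad G\phi\le C[\omega]\Pi_y.
\end{equation}
The first bound follows by polar coordinates. For the second, split the
integral at $|z-x|=\varrho_y(x)/2$. Outside this ball, use
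$G(x,z)\le C\delta(x)\vartheta(z)|x-z|^{-n_0}$, valid for $z$ near
$\Sigma$, and the first bound. Inside it, use
$\phi(z)\le C[\omega]\varrho_y(x)^{-2-2\kappa}$ together with
$G(x,z)\le C\delta(x)|x-z|^{1-n}$ in case (i) and
$G(x,z)\le C\delta(x)|x-z|^{2-n}$ in case (ii).

We also have, for $0<\theta<1$,
\begin{equation}\label{pot2}
 G(\one_E\varrho^{-2}H^\theta)\le C(\theta)H^\theta.
\end{equation}
To prove this, apply \eqref{pot} with
$\omega(t)=M^\theta t^{2\kappa(1-\theta)}$. By \eqref{sum}, the points
$y$ with $\varrho_y(x)\ge R$ contribute at most
$C(\theta)\Lambda^\theta$ in total. There is at most one other $y$; let
$t=\varrho_y(x)<R$. By \eqref{pot} with $\omega$ cut off at $2t$, the
region $\varrho_y<2t$ contributes at most
$C(\theta)M^\theta t^{-2\kappa\theta}$. Where $\varrho_y(z)\ge2t$ we
have $G(x,z)\le C\varrho_y(z)^{2-n}$, and integration gives the same
bound.

By \eqref{ab} we can fix $0<\iota<2-2\beta(s-1)_+$. Define
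\[
 g=\one_EH\varrho^{-2}\omega(\varrho),\qquad
 \omega(t)=a^\chi(t/\rho)^{2-2\kappa/\beta}+t^\iota.
\]
By \eqref{rho}, $[\omega]\le Cc$. So the piece of $g$ at each $y$ has
norm at most $CcM$, and (a) follows from \eqref{pot} and \eqref{hH}.

\textbf{Step 3. Lower bounds.} For $y\in Y$ and $\rho\le t<R/2$, take a
ball $B_t\subset\{t/2<|x-y|<t\}$ of radius $t/8$ whose concentric
double lies in $\Omega$. Then $B_t\subset E$,
$\int_{B_t}\vartheta\ge t^{2+2\kappa}/C$, and
$h\ge Mt^{-2\kappa}/C$ on $B_t$. Also $G\one_{B_t}\ge t^2/C$ on $B_t$.
If $\alpha<\beta$, the equation for $U(h)$ therefore gives
\[
 \big(\inf_{B_t}U(h)\big)^{1-r}\ge t^2(Mt^{-2\kappa})^p/C.
\]
Whether or not $\alpha=\beta$, it follows that
\[
 \|\one_{B_t}\cN(h)\|\ge M(Mt^{2\beta-2\kappa})^\chi/C.
\]
Summing over $t=\rho,2\rho,4\rho,\dots$ and using \eqref{rho}, we get
at least $cM/C$ for each $y$. This proves the first part of (b).

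On $B_\rho$ we have $h\ge a\rho^{-2\beta}/C$ and, if $\alpha<\beta$,
$U(h)\ge a^{p/(1-r)}\rho^{-2\alpha}/C$. Both bounds tend to infinity,
because either $a$ is constant, or $a\to0$ and
$\rho\le\exp(-ca^{-\chi})$.

\textbf{Step 4. Upper bounds.} We may assume $B>\Lambda$. Let
$v=h+B\psi$. Then $v\le CH$ on $\{H\ge B\}\subset E$, and $v\le C_B$
elsewhere. If $\alpha=\beta$, (c) now follows from \eqref{Hb}.

Let $\alpha<\beta$, and put $\lambda=\alpha/\beta$ and
$W=a^{1/((1-r)\beta)}H^\lambda$. By \eqref{ab} and \eqref{Hb},
\[
 H^p\le\varrho^{-2}W^{1-r},\qquad W^qH^s\le g\quad\text{on }E.
\]
For a constant $L\ge1$ we thus have
\[
 (W+L)^rv^p\le C\one_E\varrho^{-2}(W+L^rW^{1-r})+C_BL^r.
\]
By \eqref{pot2}, the potential of the right side is at most
$C(W+L^rW^{1-r})+C_BL^r$. This is at most $C(W+L)$ once
$L^{1-r}\ge C_B$. Hence $C^{1/(1-r)}(W+L)$ is a supersolution, and
\[
 U(v)\le CW+C_B.
\]
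So $\cN(v)$ and $\cM(v)$ are at most $C_B$ on $\{H<B\}$. On
$\{H\ge B\}$ we get $\cN(v)\le Cg+C_BH^s$. Since
$1\le H\le\varrho^{-2\beta}$ and $R\to0$, we have
$C_BH^s\le H\varrho^{\iota-2}\le g$ on $E$. This proves (c).

Finally, on $E$,
\[
 \cM(v)\le C_BH^{\lambda+1/\beta}\le C_B\varrho^{-2}H^\lambda.
\]
Let $0<\ep<1$. Since $\#Y\le CR^{-2\kappa}$, \eqref{pot} shows that the
set $\{\varrho<\ep R\}$ contributes at most
$C_B\ep^{2\kappa(1-\lambda)}$ to $\|\one_E\cM(v)\|$. On the rest of
$E$, $\cM(v)$ is bounded independently of $j$, and $|E|\to0$. This
proves (d).
\end{proof}

Call $(\mu,\ep,f)$ \emph{admissible} if $\mu\in L^\infty(\Sigma)$,
$\inf\mu>0$, $0<\ep\le1$, $0\le f\in L^\infty(\Omega)$, and
\[
 \inf_\Omega\big(f-\cN(V)\big)>0,\qquad\text{where }V=Gf+(1+\ep)P\mu.
\]
In this case the iterates of $v\mapsto P\mu+G\cN(v)$, starting from
$P\mu$, increase and stay below $V$. By monotone convergence and the
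uniqueness of $U$, their limit $v[\mu]$ solves
\[
 v=P\mu+G\cN(v).
\]
It lies below every supersolution in $\mathcal C$ of this equation. Put
$w[\mu]=\min\{v[\mu],U(v[\mu])\}$.

\begin{lem}\label{lem:step}
There is $c_1\in(0,1)$, depending only on $C_0$ and $\chi$, with the
following property. Let $(\mu,\ep,f)$ be admissible and $\eta>0$. Then
there is a sequence of admissible triples $(\mu_j,\ep-\ep^2/4,f_j)$,
with associated functions $V_j$, such that:
\begin{enumerate}
\item[(a)] $|\mu_j|\le(1-c_1\ep)|\mu|$;
\item[(b)] $f_j\ge f$, $\|f_j-f\|\le\ep|\mu|$, and $f_j=f$ where
$\operatorname{dist}(x,\Sigma)\ge\eta$;
\item[(c)] $\|(\cM(V_j)-\cM(V))_+\|\le\eta$;
\item[(d)] $\liminf w[\mu_j]\ge w[\mu]$ a.e., and
$\|w[\mu_j]\|_\infty\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $K=3^{1+\chi}$, $C_*=(K+2)C_0^2$ and $c_1=1/(16C_0C_*)$. Apply
Lemma \ref{lem:layer} to $\mu/2$ with $c=\ep/(4C_*)$. Let
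$b=\frac14\inf\mu$ and $k_j=\one_{E_j}\cN(h_j+b\psi)$, so that
$k_j\le C_0g_j+C_b\one_{E_j}$. Along a subsequence,
$k_j\vartheta\,dx\rightharpoonup\sigma$ and
$g_j\vartheta\,dx\rightharpoonup\tau$. By Lemma \ref{lem:layer},
$\sigma$ and $\tau$ are bounded functions on $\Sigma$, and for large $j$
\begin{equation}\label{st}
 (1+K)\sigma+\tau\le\frac\ep4\mu,\qquad|\sigma|\ge2c_1\ep|\mu|,\qquad
 G\big((1+K)k_j+g_j\big)\le\ep h_j+\psi.
\end{equation}
Let $\ep'=\ep-\ep^2/4$, and define
\begin{gather*}
 \mu_j=\nu_j+\mu/2-\sigma,\qquad
 f_j=f+(1+K\ep)k_j+\ep g_j+L\one_S,\\
 V_j=Gf_j+(1+\ep')P\mu_j.
\end{gather*}
Here $S=\{x\in\Omega:\operatorname{dist}(x,\Sigma)<s_0\}$. We shall
choose first $L$, then $s_0<\eta$ small, and finally $j$ large. We have
$\mu_j\ge\nu_j+b$ and $\mu_j\rightharpoonup\mu-\sigma$. So (a) and (b)
follow from \eqref{st}.

\textbf{Step 1. The inequality in $S$.} Provided that
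$LG\one_S\le\psi$, \eqref{st} gives
\begin{equation}\label{Vj}
 V_j\le(1+2\ep)(h_j+B\psi),
\end{equation}
with $B\ge b$ independent of $j$, $L$ and $s_0$. Let
$\theta=\ep/(KC_0)$. Choose $B'$ so large that
$(1+(B-b)t)^{1/\theta}\le1+(B'-b)t$ for $0\le t\le1/b$. Taking
$t=\psi/(h_j+b\psi)$, we find
\[
 h_j+B\psi\le(h_j+b\psi)^{1-\theta}(h_j+B'\psi)^\theta.
\]
Note that $(1+2\ep)^{1+\chi}\le\min\{K,1+K\ep\}$. By \eqref{logconv}
and Lemma \ref{lem:layer}(c),
\[
 \cN\big((1+2\ep)(h_j+B\psi)\big)
 \le(1+K\ep)k_j+\ep g_j+K(C_b+C_{B'}).
\]
Fix $L=1+K(C_b+C_{B'})$, and take $s_0$ so small that
$LG\one_S\le\psi$. Then $\cN(V_j)\le f_j-1$ in $S$.

\textbf{Step 2. The inequality outside $S$.} By \eqref{conv}, $V_j$
converges uniformly away from $\Sigma$ to
\[
 V_\infty=Gf+LG\one_S+
 P\big((1+K\ep)\sigma+\ep\tau+(1+\ep')(\mu-\sigma)\big).
\]
By \eqref{st}, the density in the last term is at most
$(1+\ep')\mu+\ep(K\sigma+\tau)\le(1+\ep)\mu$. Since $V\ge b\psi$, we get
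$V_\infty\le(1+o(1))V$ as $s_0\to0$. By homogeneity we can fix $s_0$ so
that
\begin{equation}\label{margin}
 \inf\big(f-\cN(V_\infty)\big)>0,\qquad
 \|(\cM(V_\infty)-\cM(V))_+\|<\eta.
\end{equation}

We claim that $U(V_j)\to U(V_\infty)$ uniformly away from $\Sigma$.
Only the case $\alpha<\beta$ needs proof. By \eqref{Vj} and Lemma
\ref{lem:layer}(d), $\cM(V_j)$ is the sum of a uniformly bounded
function and a function on $E_j$ whose norm tends to zero. So every
subsequence of $U(V_j)=G\cM(V_j)$ has a further subsequence converging
uniformly away from $\Sigma$. The limit is bounded, is at least
$U(b\psi)$, and solves $u=G(u^rV_\infty^p)$. Hence it equals
$U(V_\infty)$, and the claim follows.

The same splitting gives $\|\cM(V_j)-\cM(V_\infty)\|\to0$. Moreover
$\cN(V_j)\to\cN(V_\infty)$ uniformly outside $S$. With \eqref{margin}
and Step 1, this proves admissibility and (c) for large $j$.

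\textbf{Step 3. The minimal solutions.} Since
$v[\mu_j]\ge h_j+b\psi$,
\[
 v[\mu_j]\ge P\mu_j+Gk_j+G\big(\one_{\Omega\setminus E_j}\cN(v[\mu_j])\big).
\]
Let $v_*=\liminf v[\mu_j]$, so that $b\psi\le v_*\le V_\infty$ off
$\Sigma$. If $\alpha<\beta$, Fatou's lemma shows that
$\liminf U(v[\mu_j])$ is a positive supersolution of $u=G(u^rv_*^p)$.
So in both cases $\liminf U(v[\mu_j])\ge U(v_*)$. By Fatou's lemma and
\eqref{conv},
\[
 v_*\ge P(\mu-\sigma)+P\sigma+G\cN(v_*)=P\mu+G\cN(v_*).
\]
Thus $v_*\ge v[\mu]$, which gives the first part of (d). The second
follows from Lemma \ref{lem:layer}(b).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:model}.}
For a small constant $t>0$, the triple $(\mu_0,\ep_0,f_0)=(t,1,t)$ is
admissible, since $\chi>0$. Apply Lemma \ref{lem:step} repeatedly, with
$\eta=2^{-k}$ at step $k$, to obtain admissible triples
$(\mu_k,\ep_k,f_k)$ with associated functions $V_k$. By part (d) and
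Fatou's lemma, we can choose them together with sets $D_l$ of positive
measure so that
\begin{equation}\label{big}
 \int_{D_l}w[\mu_k]\,dx>l\,|D_l|\quad\text{for }1\le l\le k.
\end{equation}
Indeed, each step has to preserve only finitely many strict
inequalities and to create one more.

From $\ep_{k+1}=\ep_k-\ep_k^2/4$ we get $\ep_k\ge1/(k+1)$. Hence part
(a) gives
\[
 |\mu_k|\to0,\qquad\sum_k\ep_k|\mu_k|\le|\mu_0|/c_1.
\]
By (b), $f_k$ increases to a function $f_\infty$ with
$\|f_\infty\|<\infty$, which is bounded away from $\Sigma$. By (c),
$\|\sup_k\cM(V_k)\|<\infty$.

Put $v_k=v[\mu_k]\le V_k$ and $u_k=U(v_k)$. The right-hand sides
$u_k^qv_k^s$ and $u_k^rv_k^p$, which coincide when $\alpha=\beta$, are
dominated by a fixed function in $L^1(\vartheta\,dx)$. Each is
therefore a uniformly bounded function plus a function of arbitrarily
small norm, so their potentials are precompact in $L^1$. Also
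$P\mu_k\to0$ in $L^1$. Along a subsequence, $(u_k,v_k)\to(u,v)$ in
$L^1$ and a.e. Dominated convergence gives
\[
 u=G(u^rv^p),\qquad v=G(u^qv^s),
\]
with both right-hand sides in $L^1(\vartheta\,dx)$.

By \eqref{big}, $\min\{u,v\}$ is unbounded. In particular $u$ and $v$
are nontrivial potentials, hence positive. Finally, $v\le Gf_\infty$ is
locally bounded in $\Omega\setminus\Sigma$. So is $u$, since either
$u=v$, or $0\le-\Delta u\le C(1+u)$ locally there. By elliptic
regularity, $u$ and $v$ are smooth in $\Omega\setminus\Sigma$. In case
(i) this set is all of $\Omega$.\qed

\begin{rem}\label{rem:r}
Let $n\ge3$, $r=1$, $s=0$, $p=2/(n-2)$ and $q>p_{sg}$. Then
$0<\alpha<\beta=(n-2)/2$, and yet every nonnegative $L^1$-solution of
\eqref{model} is bounded. Indeed, split $u^q$ into a bounded part and a
part that is small in $L^1$. This gives $v^p=b_1+b_2$, with $b_1$
bounded and $b_2$ arbitrarily small in $L^{n/2,\infty}$. By O'Neil's
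inequalities, the map $w\mapsto G(b_2w)$ can thus be made a contraction
on any two given spaces $L^k$ with $p_{sg}<k<\infty$. Starting from
$u\in L^q$, the identity $u-G(b_2u)=G(b_1u)$ then gives $u\in L^k$ for
all finite $k$. So $v$ is bounded, and then $u$ is bounded.
\end{rem}

\section{A priori estimates}

\noindent\textbf{Proof of Theorem \ref{thm:apriori}.}
(a) The first assertion follows from \eqref{start} and Theorem
\ref{thm:sub}. For the second we argue as in \cite{QS}. Let
$w=\sum u_i$ and $\phi=\sum f_i$. Let $\lambda_1$ be the first
Dirichlet eigenvalue and $\varphi_1\asymp\delta$ its eigenfunction.
Then $\int\phi\varphi_1=\lambda_1\int w\varphi_1$ and
$\phi_-\le C_2w+|h_1|$. Hence $\|\phi\|_{L^1_\delta}\le C$. Since
$0\le u_i\le w=G\phi$, Proposition \ref{prop:lin} gives \eqref{start},
and Theorem \ref{thm:sub} applies.

(b) Take a profile $\xi\in[0,\kappa]^m$. Let $B$ be a ball of small
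radius $\rho$. Its center is a fixed interior point for $H_0^1$- and
$L^1$-solutions, and a point with $\delta=2\rho$ for
$L^1_\delta$-solutions. Put $\phi_i=\rho^{-2\xi_i-2}\one_B$ if
$\xi_i>0$, and $\phi_i=1$ otherwise. The functions $u_i=G\phi_i$ are
bounded and positive, and $1+u_i\ge c\rho^{-2\xi_i}$ on $B$. So
\eqref{device} holds with $C$ independent of $\rho$, while
$\|u\|_\infty\to\infty$ as $\rho\to0$. On the other hand, since
$\xi_i\le\kappa$, the functions $\phi_i$ stay bounded in
$L^{2n/(n+2)}$, $L^1$ or $L^1_\delta$, according to the type. Hence
$\|u\|_*$ and $\sum\|u_i\|_{L^1_\delta}$ stay bounded.\qed

\end{document}
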